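\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\gh}{\hat{\mathfrak g}}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\LL}{\mathfrak L}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\bD}{\mathbf D}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sll}{\mathfrak{sl}}

\title{The classification of evolution equations describing\\ pseudo-spherical surfaces with a spectral parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An evolution equation describes pseudo-spherical surfaces, in the sense of Chern and Tenenblat, when its solutions carry metrics of curvature $-1$ built from their jets. The link with integrability comes from the equations for which these metrics vary with a spectral parameter. We classify the scalar evolution equations with this property, in every order, when the associated linear problem is irreducible and depends algebraically on a non-removable parameter. The linear problem may involve jets of any finite order, and its form is not prescribed. We prove that the parameter lives on a curve of genus at most two. In genus zero and one, a reciprocal transformation and a differential substitution send the equation to the Korteweg--de Vries and the Krichever--Novikov hierarchy respectively. In genus two, the equation is a flow of curves in a moduli space of bundles, and the space variable must occur explicitly. For translation-invariant equations and metrics, the Korteweg--de Vries and Krichever--Novikov hierarchies are therefore the only sources of such families.
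\end{abstract}

\section{Introduction and Statement of Results}

Chern and Tenenblat \cite{CT} proposed to detect integrable equations through the geometry of surfaces of constant negative curvature. We recall their definition for an evolution equation
\begin{equation}\label{evol}
u_t=F(x,u,u_1,\dots,u_k),\qquad u_j=\frac{\partial^ju}{\partial x^j},\quad k\ge2,\quad \frac{\partial F}{\partial u_k}\ne0 .
\end{equation}
The equation describes pseudo-spherical surfaces if it expresses the structure equations
\begin{equation}\label{struct}
d\omega^1=\omega^3\wedge\omega^2,\qquad d\omega^2=\omega^1\wedge\omega^3,\qquad d\omega^3=\omega^1\wedge\omega^2
\end{equation}
for some $1$-forms $\omega^i=f_{i1}dx+f_{i2}dt$ whose coefficients depend on a finite jet of $u$. Where $\omega^1\wedge\omega^2\neq0$, the metric $(\omega^1)^2+(\omega^2)^2$ then has curvature $-1$. In terms of
\[
A\,dx+B\,dt=\frac12\begin{pmatrix}\omega^2&\omega^1-\omega^3\\ \omega^1+\omega^3&-\omega^2\end{pmatrix},
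\]
the equations \eqref{struct} become the compatibility condition
\begin{equation}\label{zcr}
D_tA-D_xB+[A,B]=0
\end{equation}
of the linear problem $D_x\Psi=A\Psi$, $D_t\Psi=B\Psi$.

Two examples, which we write in the variables $(y,t)$, will guide us. The linear problem $\psi_{yy}=(\lambda+v)\psi$, $\psi_t=p\psi_y-\frac12p_y\psi$ is compatible when
\begin{equation}\label{kdv}
v_t=-\tfrac12p_{yyy}+2(\lambda+v)p_y+v_yp .
\end{equation}
Taking $p$ polynomial in $\lambda$ gives the linear combinations of the flows of the Korteweg--de Vries (KdV) hierarchy. The second example is the hierarchy of the Krichever--Novikov equation \cite{KN}
\begin{equation}\label{kn}
z_t=z_{yyy}-\frac32\frac{z_{yy}^2}{z_y}+\frac{Q(z)}{z_y},
\end{equation}
where $Q$ is a quartic with simple roots. Its spectral parameter lies on an elliptic curve.

The parameter is what makes these examples special. If we fix $\lambda$, then \eqref{kdv} has a linear problem for an arbitrary differential function $p$. Triangular linear problems are just as plentiful, since every conservation law provides one. Accordingly, the general descriptions of the class given by Chern and Tenenblat \cite{CT}, Kamran and Tenenblat \cite{KT} and Reyes \cite{Re} contain arbitrary functions. Kahouadji, Kamran and Tenenblat \cite{KKT,KKT2} used the results of \cite{CT} to study the isometric immersions of the resulting metrics, and the evolution equations which they single out have triangular linear problems. These works leave open which equations carry a parameter that can be used for inverse scattering. Marvan \cite{M2} showed that no second-order equation does.

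The same question has been approached through higher symmetries. The third-order equations $u_t=u_3+f(x,u,u_1,u_2)$ with infinitely many symmetries are known. They are linearizable or related to KdV or to \eqref{kn} \cite{SSY,MS}. Sanders and Wang \cite{SW} treated homogeneous polynomial equations of all orders. For general equations $u_t=F(u,u_1,u_2,u_3)$ the published classification is incomplete \cite{HSS,He,BO}. It is conjectured that the integrable ones are all related to KdV or to \eqref{kn} by differential substitutions \cite[\S2.1.2]{HS}.

Our aim is to answer the question for every $k$, with no ansatz for $F$ or for the $f_{ij}$. We work locally, with complex analytic functions which do not depend explicitly on $t$. Let $\Sigma$ be a compact Riemann surface. By a \emph{family} over $\Sigma$ we mean a solution $(A,B)$ of \eqref{zcr} whose entries are quotients of finite sums of terms $a(x,u,\dots,u_n)\varphi(\eta)$, with $\varphi$ meromorphic on $\Sigma$. This covers rational, trigonometric and elliptic dependence on $\eta$, and it allows poles that move with $u$. A \emph{gauge transformation} is a change $\Psi\mapsto G\Psi$, with $G$ holomorphic in $\eta$, $x$ and finitely many $u_j$ on some open set. We call a family \emph{genuine} if no gauge transformation makes $A$ and $B$ both upper triangular, and none makes them both independent of $\eta$.

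Besides the two hierarchies above, the answer involves a third one. Let $\Gamma$ be a curve of genus two and let $P\in\Gamma$. The moduli space $\mathcal P(\Gamma,P)$ of $PGL_2$-bundles on $\Gamma$ with a flag at $P$ has dimension four. It carries a natural plane field $\mathcal H$, whose integral curves are moved by local flows $V_3,V_5,\dots$. These are defined in Section~\ref{cases}. Our main result is the following.

\begin{theorem}\label{main}
Suppose that \eqref{evol} admits a genuine family over $\Sigma$. Then $k$ is odd, and the family is gauge equivalent to the pull-back, under a non-constant map $\Sigma\to\Gamma$, of a family over a compact Riemann surface $\Gamma$ of genus $g\le2$. Moreover \eqref{evol} has a local conservation law $dy=\rho\,dx+\sigma\,dt$ with $\rho\ne0$, and one of the following holds.
\begin{enumerate}
\item[(a)] $g=0$. There is a function $v(x,u,\dots,u_n)$ which, in the variables $(y,t)$, satisfies a constant linear combination of the KdV flows of orders at most $k$. The family is the linear problem of that equation.
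\item[(b)] $g=1$. The same is true for a function $z(x,u,\dots,u_n)$ and the Krichever--Novikov hierarchy of the curve $\Gamma$.
\item[(c)] $g=2$. For some $P\in\Gamma$, the variables $(x,u,u_1,u_2)$ are local coordinates on $\mathcal P(\Gamma,P)$ in which $\mathcal H$ is the contact distribution, and \eqref{evol} is a constant linear combination of the flows $V_3,V_5,\dots,V_k$.
\end{enumerate}
If $F$, $A$ and $B$ do not depend explicitly on $x$, then (c) does not occur, and $\rho,\sigma,v,z$ can be chosen independent of $x$.
\end{theorem}

\begin{corollary}
If $u_t=F(u,u_1,\dots,u_k)$, $k\ge2$, describes a genuine family of pseudo-spherical surfaces whose $1$-forms do not depend explicitly on $x$, then a reciprocal transformation and a differential substitution map it into the KdV or the Krichever--Novikov hierarchy.
\end{corollary}

For $k=3$ this proves the conjecture above for equations with such a family, with reciprocal transformations admitted. We make no claim about linear problems which remain transcendental in the parameter in every gauge.

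The proof uses Marvan's characteristic element \cite{M1}, whose covariant derivatives were studied by Sakovich \cite{Sa}, and the formal gauge of Drinfeld and Sokolov \cite{DS}. The construction of Lax equations from bundles on curves is due to Krichever and Novikov \cite{KN,Kr}; see also \cite{BF}. Here we go in the opposite direction and recover the curve and the bundle from the equation. For particular equations, Igonin \cite{Ig} recovered the curve from a Lie algebra of coverings. The bound on the genus comes from a computation of brackets, in the spirit of Cartan's criterion \cite{Ca} for an underdetermined system to be parametrized by one free function.

Theorem \ref{main} is proved in Section \ref{proof}. Cases (a) and (b) occur by the classical examples, and in Section \ref{example} we check that the bound $g\le2$ is attained.

\section{Proof of the main result}\label{proof}

Let $K$ be the algebraic closure of the field of germs, at a fixed point, of meromorphic functions of finitely many of the variables $x,u_0=u,u_1,\dots$. In the \emph{autonomous case}, where $F,A,B$ do not depend on $x$, we leave $x$ out of this list. Finitely many elements of $K$ can always be realized as holomorphic functions on a common open set. The derivations $\partial_j=\partial/\partial u_j$, $D=D_x$ and $D_t=\sum D^j(F)\partial_j$ act on $K$. Each element of $K$ is killed by almost all $\partial_j$, and $\ker D=\C$. We put $\partial_j=0$ for $j<0$, and $F_j=\partial_jF$.

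Let $\KK=K(\Sigma)$ be the fraction field of $K\otimes_\C\C(\Sigma)$, and let $\g=\sll_2(\KK)$, with Killing form $\langle\ ,\ \rangle$. By \eqref{zcr} the derivations
\[
\nabla=D-\ad A,\qquad\nabla_t=D_t-\ad B
\]
of $\g$ commute. We write $K[\nabla]$ for the ring of differential operators with coefficients in $K$, that is, independent of the parameter. An element of a $K[\nabla]$-module is \emph{torsion} if its derivatives span a finite-dimensional $K$-space.

\subsection{The characteristic element}

Define $w_j\in\g$ for $j\in\mathbb Z$ by $w_j=0$ for large $j$ and
\begin{equation}\label{wrec}
w_{j-1}=\partial_jA-\nabla w_j .
\end{equation}
The derivations $X_j=\partial_j-\ad w_j$ satisfy $[X_j,\nabla]=X_{j-1}$. They equal $\partial_j$ for large $j$, so they do not depend on the gauge. The element $C=w_{-1}$ is the characteristic element of \cite{M1}, and $X_{-1-i}=-\ad\,(-\nabla)^iC$ for $i\ge0$. We have
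\begin{equation}\label{R}
[X_i,X_j]=-\ad R_{ij},\qquad R_{ij}=\partial_iw_j-\partial_jw_i-[w_i,w_j].
\end{equation}
Also $R_{j,-1}=X_jC$, and the Jacobi identity gives $\nabla R_{ij}=-R_{i-1,j}-R_{i,j-1}$. Since $w_i$ involves only the $u_j$ with $j\le\text{const}-i$, the $R_{ij}$ vanish when $i+j$ is large. The last relation therefore implies:
\begin{itemize}
\item[$(*)$] If $n_0$ is the largest value of $i+j$ for which some $R_{ij}$ is non-zero, then all the $R_{ij}$ with $i+j=n_0$ agree up to sign. In particular they equal $\pm X_{n_0+1}C$, and $X_jC=0$ for $j>n_0+1$.
\end{itemize}
Set $\M_0=K[\nabla]C$.

\begin{lemma}\label{lead}
We have
\begin{equation}\label{cosym}
\nabla_tC+\sum_{i=0}^k(-\nabla)^i(F_iC)=0,
\end{equation}
so that $\nabla_t$ preserves $\M_0$. Let $N\supset\M_0$ be a $K$-subspace of $\g$ preserved by $\nabla$ and $\nabla_t$. If $Z=X_nC\notin N$ and $X_jC\in N$ for all $j>n$, then $\nabla Z\in KZ+N$.
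\end{lemma}

\begin{proof}
Consider formal series $\sum_{j\le n}Z_jD^j$ with $Z_j\in\g$. Scalar differential operators act on them on the right, by composition. Put $\ell=\sum F_iD^i$ and
\[
\bD(ZD^j)=(\nabla Z)D^j+ZD^{j+1},\qquad \bD_t(ZD^j)=(\nabla_tZ)D^j+ZD^j\circ\ell .
\]
These two operators commute, and $\bD$ is bijective. Write $\ell_Z=\sum\partial_j(Z)D^j$ and $w=\sum w_jD^j$. Then \eqref{wrec} says that $\bD w=\ell_A$, and the linearization of \eqref{zcr} is $\bD_t\ell_A=\bD\ell_B$. Hence $\bD_tw=\ell_B$. The coefficient of $D^{-1}$ in this identity is \eqref{cosym}.

The two equations for $w$ show that $\delta Z=\ell_Z-[w,Z]=\sum X_j(Z)D^j$ satisfies
\begin{equation}\label{delta}
\delta\nabla=\bD\delta,\qquad\delta\nabla_t=\bD_t\delta,\qquad\delta(aZ)=Z\ell_a+a\,\delta Z\quad(a\in K).
\end{equation}
Applying $\delta$ to \eqref{cosym}, we find that $\bD_t\delta C+\sum(-\bD)^i(F_i\,\delta C)$ has all its coefficients in $\M_0$. Reduce this series modulo $N$. Its coefficient of $D^{n+k}$ is $(1+(-1)^k)F_kZ$, so $k$ is odd. In the coefficient of $D^{n+k-1}$ the terms in $X_{n-1}C$ then cancel, and $\nabla_t$ does not contribute because $k\geq2$. What remains is $-kF_k\nabla Z$ plus a multiple of $Z$.
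\end{proof}

The next lemma is the only place where we use that the family is genuine.

\begin{lemma}\label{irr}
The elements $C,\nabla C,\nabla^2C$ form a $\KK$-basis of $\g$, and $\nabla$ preserves no proper non-zero $\KK$-subspace of $\g$. No non-zero element of $\g$ is torsion.
\end{lemma}

\begin{proof}
Suppose that $C=0$. By $(*)$ the $X_j$ commute, so there is a local gauge in which $X_j=\partial_j$. In it $A$ depends only on $x$ and $\eta$. A further gauge transformation makes $A=0$. Then $B$ depends only on $\eta$, and the family can be triangularized. Thus $C\ne0$.

The $\KK$-span of the $\nabla^iC$ is preserved by $\nabla$ and $\nabla_t$. If it is a line or a plane, then it or its orthogonal complement is an invariant line. Either this line is null, or its orthogonal plane contains two invariant null lines, defined over a quadratic extension. An invariant null line makes the family triangular. So the span is $\g$. If $\nabla$ alone preserved a line or a plane, the same argument would give a gauge in which $A$ is triangular. All the $\nabla^iC$ would then be triangular, which is impossible.

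Suppose that $\g$ has torsion, and choose a simple finite-dimensional $K[\nabla]$-submodule $M\subset\g$. Its endomorphisms have constant eigenvalues, so they are scalars. Hence every $K[\nabla]$-submodule of $M\otimes_\C\C(\Sigma)$ has the form $M\otimes U$ with $U\subset\C(\Sigma)$. It follows that $M\otimes_K\KK$ is simple over $\KK[\nabla]$, and so maps isomorphically onto $\g$. Transporting the derivation $\partial_\eta$, we obtain an operator $\partial_\eta-T$ on $\g$ which commutes with $\nabla$, where $T\in\operatorname{End}_\KK\g$. If $\ad G$ is the skew-symmetric part of $T$, this gives $\partial_\eta A=\nabla G$. By \eqref{zcr}, $\partial_\eta B-\nabla_tG$ is killed by $\nabla$, and so it vanishes. Integrating $G$ with respect to $\eta$ removes the parameter, a contradiction.
\end{proof}

We now introduce the saturation
\[
\M=\{Z\in\g:\ TZ\in\M_0\text{ for some non-zero }T\in K[\nabla]\}.
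\]
It is a $K[\nabla]$-module of rank one, it is preserved by $\nabla_t$, and $\g/\M$ has no torsion.

\begin{lemma}\label{lie}
$\M$ is a Lie algebra over $K$.
\end{lemma}

\begin{proof}
Lemma \ref{lead} with $N=\M$ shows that all $X_jC$ lie in $\M$, since the first one that does not would be torsion in $\g/\M$. Let $Z\in\M$, with $T(\nabla)Z\in\M_0$. By \eqref{delta} the series $T(\bD)\delta Z$ has coefficients in $\M$. Looking at the leading coefficient of $\delta Z$ modulo $\M$, we conclude that $X_jZ\in\M$ for all $j$. For $j<0$ this means that $[\M_0,\M]\subset\M$. The bracket thus induces a map $\M/\M_0\otimes_K\M/\M_0\to\g/\M$ commuting with $\nabla$. Its source is torsion and its target has no torsion, so it is zero.
\end{proof}

\subsection{The spectral curve}

Let $\A=\{f\in\KK:f\M\subset\M\}$. It is a $K$-algebra preserved by $D$. In $\sll_2$, the alternating sum of the six products of $\ad Z_1,\ad Z_2,\ad Z_3$ is a non-zero constant times the scalar $\langle Z_1,[Z_2,Z_3]\rangle$. Lemma \ref{lie} therefore gives
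\begin{equation}\label{det}
\langle Z_1,[Z_2,Z_3]\rangle\in\A\qquad\text{for all }Z_1,Z_2,Z_3\in\M .
\end{equation}
Fix a $\KK$-basis $Z_1,Z_2,Z_3$ of $\g$ contained in $\M$, and let $\Delta$ be its triple product. By Cramer's rule,
\begin{equation}\label{cramer}
\textstyle\sum\A Z_i\subset\M\subset\Delta^{-1}\sum\A Z_i .
\end{equation}

A place $\p$ of $\KK$ over $K$ is \emph{constant} if it comes from a point of $\Sigma$. At any place there is a local parameter $s=\varphi-\varphi(\p)$ with $\varphi\in\C(\Sigma)$. Then $Ds\in K$, and $Ds=0$ exactly when $\p$ is constant. All our derivations preserve $K[[s]]$. A \emph{lattice} at $\p$ means a $K[[s]]$-lattice in the completion $\g_\p$.

\begin{lemma}\label{moving}
The elements of $\A$ have poles only at constant places.
\end{lemma}

\begin{proof}
Suppose that $f\in\A$ has a pole at a place $\p$ with $Ds\ne0$. Each application of $D$ raises the order of this pole by one. By \eqref{cramer}, it follows that $\M+L=\g_\p$ for every sufficiently large lattice $L$.

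For such an $L$, consider the lattices $L^{(j)}=L+\nabla L+\dots+\nabla^jL$. The operator $\nabla$ induces $K$-linear surjections $L^{(j)}/L^{(j-1)}\to L^{(j+1)}/L^{(j)}$. For large $j$ they are bijections between spaces of some dimension $r(L)$. A basis of one of these spaces lifts to $r(L)$ elements of $\M$, which are independent over $K[\nabla]$. Hence $r(L)\le1$.

It follows that $s\nabla$ preserves $L'=L^{(j)}$ for large $j$. Let $T$ be the $K$-linear map which it induces on $L'/sL'$. On $s^{-n}L'/s^{1-n}L'$ it induces $T-n\,Ds$, and this is invertible for all $n$ beyond some $n_1\ge0$. Therefore $r(s^{-n}L')=3$ for large $n$, a contradiction.
\end{proof}

Thus $\A\subset K\otimes_\C\C(\Sigma)$. Since $\A$ is preserved by $D$ and $\ker D=\C$ on $K$, we have $\A=K\otimes\A_0$ for a subring $\A_0\subset\C(\Sigma)$. If $0\neq f\in\A_0$, then $f\M$ is a non-zero submodule of $\M$, so $\M/f\M$ is torsion and $f^{-1}\M\subset\M$. Hence $\A_0$ is a field. It is not $\C$, because \eqref{cramer} would then make $\M$ finite-dimensional. So $\A_0=\C(\Gamma)$ for a non-constant map $\Sigma\to\Gamma$ of compact Riemann surfaces.

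By \eqref{cramer} and Lemma \ref{lie}, $K(\Gamma)\M$ is a form of $\sll_2$ over $K(\Gamma)$, preserved by $\nabla$ and $\nabla_t$. It is split, by Tsen's theorem. Choosing a standard basis in it is a gauge transformation, after which $A,B\in\sll_2(K(\Gamma))$. From now on we replace $\Sigma$ by $\Gamma$. Thus $\g=\sll_2(K(\Gamma))$, and $\M$ is a module over $\A=K\otimes\C(\Gamma)$.

\subsection{The pole of the linear problem}

By irreducibility, a gauge transformation over $K(\Gamma)$ puts $A$ in the \emph{companion form} $\left(\begin{smallmatrix}0&1\\q&0\end{smallmatrix}\right)$. If $q$ is regular at a constant place $\p$, then $\nabla$ preserves a lattice there. Suppose instead that $q$ has a pole of order $n>0$ at $\p$. The Riccati equation $D\chi+\chi^2=q$ then has two solutions $\chi_\pm=\pm\sqrt q+O(1)$ in $K((s^{1/2}))$. They split $\g\otimes K((s^{1/2}))$ into three invariant lines. On one of them $\nabla$ acts as $D$. On the other two, $\mathfrak n_+$ and $\mathfrak n_-$, it acts as $D\pm(\chi_+-\chi_-)$ and raises pole orders by exactly $n/2$. In particular no lattice is invariant, and $n$ does not depend on the companion form.

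\begin{lemma}\label{pole}
There is exactly one constant place $P$ at which $q$ has a pole, and this pole is simple.
\end{lemma}

\begin{proof}
At the non-constant places, $\M$ is bounded by \eqref{cramer}. If $q$ had no constant pole, the poles of the $\nabla^iC$ would be bounded by a fixed divisor, and $C$ would be torsion.

Let $q$ have a pole of order $n$ at a constant place $\p$. The components $C_\pm$ of $C$ in $\mathfrak n_\pm$ are non-zero, by Lemma \ref{irr}. Each non-zero $Z\in\M$ satisfies a relation $T_1Z=T_2C$ with non-zero $T_i\in K[\nabla]$. Comparing pole orders at $\p$, we get
\begin{equation}\label{orders}
(\text{pole order of }Z_\pm)-(\text{pole order of }C_\pm)=\tfrac n2\,(\ord T_2-\ord T_1).
\end{equation}
Take $Z=fC$ with $f\in\C(\Gamma)$. Then \eqref{orders} shows that the valuations of $\C(\Gamma)$ at any two such places are proportional, so $\p$ is unique. Taking $f$ with a simple pole at $\p$ shows that $n\le2$. If $n=2$, the lines $\mathfrak n_\pm$ are defined over $K((s))$, and \eqref{orders} says that the pole orders of $Z_+$ and $Z_-$ have a fixed difference. This is impossible, because $\M$ is dense in $\g_\p$ by \eqref{cramer}.
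\end{proof}

Let $s$ be a local parameter at $P$, and write $q=\rho^2s^{-1}+O(1)$. In $\gh=\sll_2(K((s)))$ put
\[
\Lambda=\begin{pmatrix}0&1\\ s^{-1}&0\end{pmatrix},\qquad e_j=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\Lambda^j .
\]
Then $\gh=\h\oplus\m$, where $\h$ consists of the series in the $\Lambda^j$ with $j$ odd, and $\m$ of the series in the $e_j$ with $j\in\mathbb Z$. We give $\Lambda^j$ and $e_j$ the degree $j$, and let $\gh_{\le n}$ be the space of series of degree at most $n$. The algebra $\h$ is abelian, and
\begin{equation}\label{table}
[\Lambda^i,e_j]=-2e_{i+j}\quad(i\text{ odd}),\qquad [e_a,e_b]=\big((-1)^a-(-1)^b\big)\Lambda^{a+b}.
\end{equation}
A diagonal gauge transformation gives $A\in\rho\Lambda+\gh_{\le0}$. As in \cite{DS}, we can remove the $\m$-components one degree at a time, by a formal gauge transformation in $\exp\gh_{\le-1}$. In the resulting \emph{formal gauge},
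\[
\nabla=D-\ad h,\qquad h=\rho\Lambda+(\text{lower terms})\in\h .
\]
So $\nabla$ acts as $D$ on $\h$, and it raises degrees by exactly one on $\m$. We write $Z^\h$ and $Z^\m$ for the components of $Z$ in this gauge, and we put $d=\deg C^\m$. Note that $C^\m\ne0$ by Lemma \ref{irr}.

Write $\nabla_t=D_t-\ad\tilde h$. Equation \eqref{zcr} reads $D_th=\nabla\tilde h$, so $\tilde h\in\h$ and $D_th=D\tilde h$. Comparing degrees in the $\m$-component of \eqref{cosym} gives $\deg\tilde h=k$. Hence $k$ is odd, and
\begin{equation}\label{ht}
\tilde h=c_k\Lambda^k+\dots+c_3\Lambda^3+\sigma\Lambda+(\text{lower terms}),\qquad c_j\in\C,\quad c_k\neq0,\quad D_t\rho=D\sigma .
\end{equation}
This provides the conservation law $dy=\rho\,dx+\sigma\,dt$.

In the formal gauge we again write $X_j=\partial_j-\ad w_j$. Then \eqref{R} holds, as does \eqref{wrec} with $h$ in place of $A$. Each coefficient of the gauge transformation involves only finitely many $u_j$, so $\deg w_j\to-\infty$ as $j\to\infty$. The two components of \eqref{wrec} now give
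\begin{equation}\label{degs}
\deg w_j^\m=d-1-j,\qquad\deg w_j^\h\le1\qquad\text{for all }j\in\mathbb Z .
\end{equation}
In particular, every non-zero $Z\in\M_0$ has $\deg Z^\m\ge d$ and $\deg Z^\h\le1$.

\subsection{The bound on the genus}

We first construct a rank two bundle $E$ on $\Gamma\setminus\{P\}$, defined over $K$, such that $\nabla$ and $\nabla_t$ preserve $\sll(E)$. At the places where $A$ and $B$ are regular we take the standard lattice. Only finitely many other places $\p\ne P$ remain.

If $\p$ is not constant, let $L$ be the lattice generated by $\M$. It is a Lie algebra preserved by $\nabla$ and $\nabla_t$. The triple products \eqref{det} generate a non-zero ideal of $K[[s]]$ which is preserved by $D$. Since $Ds\neq0$, this is the unit ideal. So the Killing form of $L$ is unimodular, and $L=\sll(E_\p)$ for a lattice $E_\p\subset K((s))^2$.

If $\p$ is constant, then $q$ is regular there, so $D-A$ preserves a lattice in $K((s))^2$. The module $\M_0$ therefore generates a lattice in $\g_\p$, and $\nabla_t$ preserves it by Lemma \ref{lead}. If $B\ne0$, put $B$ in companion form with respect to $D_t$. Its potential is regular at $\p$, because a pole would exclude invariant lattices. So $D_t-B$ also preserves a lattice in $K((s))^2$. (The scalar terms produced by these changes of gauge are logarithmic derivatives, which are regular at constant places.) The two operators commute, so they preserve a common lattice $E_\p$.

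Let $\LL\subset\g$ be the Lie algebra of sections of $\sll(E)$ over $\Gamma\setminus\{P\}$. For large $j$, the operator $X_j=\partial_j$ preserves all the lattices $\sll(E_\p)$. Since $X_{j-1}=[X_j,\nabla]$, so does every $X_j$. These lattices are their own normalizers, and hence
\begin{equation}\label{inL}
C\in\LL,\qquad R_{ij}\in\LL\quad\text{for all }i,j\in\mathbb Z.
\end{equation}
We extend $E$ across $P$ by the lattice $K[[s]]^2$ of the formal gauge. Conjugating that gauge by $\Lambda$ leaves $h$ and $\tilde h$ unchanged and changes $\deg E$ by one. We may therefore prescribe the parity of $\deg E$.

\begin{lemma}\label{genus}
The space $\LL_3=\LL\cap\gh_{\le3}$ has dimension $7-3g$, where $g$ is the genus of $\Gamma$. It contains an element $R$ with $\deg R^\h=3$. In particular $g\le2$.
\end{lemma}

\begin{proof}
Write $R^{a,b}=R_{ij}$, where $a=d-1-i$ and $b=d-1-j$. By \eqref{R}, \eqref{table} and \eqref{degs},
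\begin{equation}\label{Rdeg}
\deg(R^{a,b})^\m\le\max(a,b)+1,\qquad\deg(R^{a,b})^\h\le\max(a+b,1).
\end{equation}
The second inequality is an equality when $a+b$ is odd and at least $3$. For odd $n\ge5$, the leading term of $R^{(n+1)/2,(n-1)/2}$ is thus a non-zero multiple of $\Lambda^n$. The element $R=R^{2,1}$ lies in $\LL_3$ and has $\deg R^\h=3$.

If $R^\m$ were zero, all the $\nabla^iR$ would lie in the finite-dimensional space $\LL_3$, and $R$ would be torsion. So $R^\m\ne0$. Now $\nabla^iR$ has $\h$-degree at most $3$ and $\m$-degree $i+\deg R^\m$. Hence, for every $n\ge4$, one of these elements has as leading term a non-zero multiple of $e_n$. Together with \eqref{inL}, this proves that
\begin{equation}\label{H1}
\gh=\LL+\gh_{\le3}.
\end{equation}

Consider the bundle on $\Gamma$ which agrees with $\sll(E)$ away from $P$ and has the lattice $\gh_{\le3}$ at $P$. Its $H^0$ is $\LL_3$, and its $H^1$ vanishes by \eqref{H1}. It contains $\sll(E)$ with a quotient of length $4$, and $\sll(E)$ has rank $3$ and degree $0$. The Riemann--Roch theorem gives $\dim\LL_3=3(1-g)+4$.
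\end{proof}

\subsection{The three cases}\label{cases}

In the first two cases we pass to the variables $(y,t)$. This replaces $D$ and $D_t$ by the commuting derivations $D_y=\rho^{-1}D$ and $D_t-\sigma D_y$, and makes $\rho=1$, $\sigma=0$. The connection has a simple pole at $P$ with nilpotent residue. For each line subbundle $L\subset E$ it induces a section
\begin{equation}\label{sff}
\beta_L\in H^0\big(\operatorname{Hom}(L,E/L)\otimes\mathcal O(P)\big),
\end{equation}
which is non-zero by irreducibility.

\medskip\noindent\textbf{Genus zero.} Take $\lambda=1/s$ to be a global coordinate on $\Gamma$, and take $\deg E$ even. Up to a twist, $E=\mathcal O(a)\oplus\mathcal O(-a)$ with $a\geq0$, and \eqref{sff} forces $a=0$. In a global frame, $B$ is polynomial in $\lambda$, and $A=\lambda A_1+A_0$ with $A_1$ nilpotent. A gauge transformation independent of $\lambda$ makes $A_1$ strictly lower triangular. A second one puts $A$ in companion form, with $q=\lambda+v$ and $v\in K$. Equation \eqref{zcr} then becomes \eqref{kdv}, where $p=B_{12}$ is a polynomial in $\lambda$, of degree $(k-1)/2$ by \eqref{ht}. Since $\ker D_y=\C$, equating powers of $\lambda$ in \eqref{kdv} gives a constant linear combination of KdV flows. This is (a).

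\medskip\noindent\textbf{Genus one.} Take $\deg E$ odd. If $\deg L>\deg E/L$, then $\beta_L$ has no zeros. The companion form determined by $L$ then has $q$ regular away from $P$. By Lemma \ref{pole}, $q$ would be an elliptic function with a single simple pole, which is absurd. Thus $E$ is stable.

By Atiyah's classification \cite{At}, a stable rank two bundle of odd degree is unique up to a twist, and $\sll(E)$ is the sum of the three non-trivial line bundles of order two. In particular its $H^0$ and $H^1$ vanish. Write $\Gamma$ as $\mu^2=\det(\zeta-J)$, with $J$ a constant diagonal $3\times3$ matrix and $P$ at infinity, and put $W=(\zeta-J)^{1/2}$. Then $\LL$ is the $K[\zeta]$-module generated by the vectors $WS$ and $\mu W^{-1}S$ with $S\in K^3$. The bracket is the vector product.

As $A$ has a simple pole with nilpotent residue, $A=WS$ with $S\cdot S=0$. Thus $S=m\nu(z)$ with $m,z\in K$, where
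\[
\nu(z)=\tfrac1{2i}\big(1-z^2,\ i(1+z^2),\ 2z\big),\qquad\nu\times\nu_z=\nu .
\]
In a frame at $P$ in which $\nu(z)$ is constant, one sees that the residue of $q$ is a non-zero constant times $mz_y$. After rescaling $y$ by a constant, we therefore have
\begin{equation}\label{Akn}
A=W\nu(z)/z_y .
\end{equation}
The element $\Lambda^j$ of the formal gauge is a flat section of $\nabla$ at $P$, determined by $A$. There is a unique $B_j\in\LL$ with the same principal part, and it is a universal differential function of $z$. By \eqref{ht}, $B-\sum c_jB_j$ is regular at $P$, and so it vanishes. Hence $z$ satisfies a constant linear combination of the flows defined by the pairs $(A,B_j)$.

These flows form the Krichever--Novikov hierarchy, as we check by computing the one of order three. Write a prime for $D_y$, and put $\kappa=S''\cdot S''$ and $\gamma=S\cdot JS$. From $S=\nu(z)/z'$ we obtain
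\[
S\times S'=S,\qquad S\times S''=S',\qquad S'''=\kappa S'+\tfrac12\kappa'S,\qquad JS\times S=-\gamma S'+\tfrac12\gamma'S,
\]
and $\kappa=-2z'''/z'+3(z''/z')^2$. For $B=\mu W^{-1}S+WU$, equation \eqref{zcr} reads $S'=S\times U$ and $S_t=U'+JS\times S$. The choice $U=S''+\frac14(\gamma-3\kappa)S$ gives $S_t=\theta S'-\theta'S$ with $\theta=\frac14(\kappa-3\gamma)$, that is, $z_t=\theta z'$. After rescaling $t$, this is \eqref{kn} with $Q=\frac32\,\nu\cdot J\nu$. This proves (b).

\medskip\noindent\textbf{Genus two.} We return to the variables $(x,t)$. By Lemma \ref{genus},
\begin{equation}\label{KR}
\LL_3=KR,\qquad\deg R^\h=3 .
\end{equation}
In particular $\LL\cap\gh_{\le2}=0$. We first show that $d=4$.

Consider the highest non-zero line $i+j=n_0$ of $(*)$. On it $a+b$ is constant, and $a+b\le3$ because $R^{2,1}\ne0$. Suppose that $a+b\le2$, and choose the entry with $|a-b|\le1$. It vanishes if $a=b$. Otherwise it has degree at most $2$ by \eqref{Rdeg}, and so it vanishes again. This contradicts $(*)$, so $a+b=3$. Consequently the first non-zero $X_jC$ is $\pm R$, which does not lie in $\M_0$. Lemma \ref{lead} with $N=\M_0$ gives $\nabla R-fR\in\M_0$ for some $f\in K$. This element is non-zero by Lemma \ref{irr}, and its degree is at most $4$. Hence $d\le4$. On the other hand $C\in\LL$ and $\deg C^\h\le1$, so $C\notin\LL_3$ by \eqref{KR}. Thus $d=4$.

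In the autonomous case $D=\sum_{j\ge0}u_{j+1}\partial_j$. The derivation $\nabla-\sum_{j\ge0}u_{j+1}X_j$ is then inner, and it preserves $\sll(E)$ away from $P$. Therefore
\[
h-\sum_{j\ge0}u_{j+1}w_j\in\LL .
\]
By \eqref{degs}, this element has $\m$-degree exactly $3$ and $\h$-degree at most $1$. This contradicts \eqref{KR}. So $g\le1$ in the autonomous case, and the last sentence of the theorem follows because $K$ does not then involve $x$.

It remains to identify the equation. The lattice $\gh_{\le0}$ defines a flag in the fibre of $E$ at $P$. The resulting $PGL_2$-bundle with a flag has no infinitesimal automorphisms. So it has a smooth universal local deformation, which serves as a chart of $\mathcal P(\Gamma,P)$. By \eqref{H1} and \eqref{KR}, its tangent space is
\begin{equation}\label{tangent}
\gh/(\LL+\gh_{\le0})=\gh_{\le3}/(KR+\gh_{\le0}),
\end{equation}
of dimension four. We define $\mathcal H$ to be the image of $\gh_{\le1}$. It is spanned by the directions in which one moves the flag of $E$, or the flag of its Hecke transform at $P$.

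Along an integral curve of $\mathcal H$, the velocity lifts to a connection which is regular away from $P$ and has a pole of degree at most one at $P$. This connection is unique, because $\LL\cap\gh_{\le1}=0$. Along a generic integral curve it has a formal gauge, and hence flat sections $\Lambda^j$, determined by $s$ up to a common sign. We define $V_j$ to be the class of $\Lambda^j$ in \eqref{tangent}. It is a vector field along the curve, and at each point it depends on a finite jet of the curve.

Our bundle depends holomorphically on finitely many jet variables, so it defines a local map from the jet space to $\mathcal P(\Gamma,P)$. Up to a common sign, the differential of this map sends $\partial_j$, $D$ and $D_t$ to the classes of $w_j$, $h$ and $\tilde h$. For $j\ge3$ we have $w_j\equiv\tau_j\Lambda$ modulo $\gh_{\le0}$, by \eqref{degs}. If $\tau_j\neq0$, then $R_{2j}\in\LL$ has degree exactly $2$, which is impossible. So the map depends only on $(x,u,u_1,u_2)$.

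The elements $w_0,w_1,w_2$ have $\m$-degrees $3,2,1$ and $\h$-degrees at most $1$, while $h\equiv\rho\Lambda$. Their four classes therefore form a basis of \eqref{tangent}, and the classes of $w_2$ and $h$ span $\mathcal H$. Hence $(x,u,u_1,u_2)$ are local coordinates on $\mathcal P(\Gamma,P)$, and $\mathcal H$ is the contact distribution. Finally, \eqref{ht} says that the curves $x\mapsto(x,u,u_1,u_2)$ move with velocity $\pm\sum c_jV_j$, plus a multiple of their tangent. This is (c), and Theorem \ref{main} is proved. \qed

\section{An Example}\label{example}

The purpose of this section is only to show that case (c) is not empty. The construction uses a vector flow of the type studied in \cite{GS}. On $\mathbb R^5$ take the form $\langle\xi,\xi\rangle=\xi_2^2-2\xi_1\xi_3-\xi_0\xi_4$, and consider the null vector
\[
\xi=\big(1,\ u_2,\ u_1-xu_2,\ u-xu_1+\tfrac12x^2u_2,\ u_1^2-2uu_2\big).
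\]
Let $\beta$ be the form $\xi_0^2+\xi_1^2+\xi_3^2+\xi_4^2$, and put $b=\beta-\eta\langle\ ,\ \rangle$. Then $\det b=-\eta(1-\eta^2)(1-\eta^2/4)$, so the curve $\Sigma:\mu^2=\det b$ has genus two. Where $u_3>0$, consider the equation
\begin{equation}\label{ex}
u_t=F=\Phi^{3/4}u_3^{-1/2},\qquad\Phi=\beta(\xi,\xi).
\end{equation}

Set $U=\xi/\sqrt\Phi$ and $\rho=u_3^{1/2}\Phi^{-1/4}$, and write a prime for $\rho^{-1}D$. We have $D\xi=u_3n$ with $n=(0,1,-x,\frac12x^2,-2u)$. This gives
\[
\langle U,U\rangle=\langle U',U'\rangle=0,\qquad\langle U'',U''\rangle=1,\qquad b(U,U)=1 .
\]
Let $\mathcal E$ be the $b$-orthogonal complement of $U$, with the connection given by orthogonal projection. Write $\nabla Y=Y'+b(Y,U')U$, $Y_1=U'$ and $Y_{j+1}=\nabla Y_j$. The vectors $Y_1,Y_2,Y_3$ do not depend on $\eta$, and they span the space of vectors orthogonal to $U$ for both forms. Together with $Y_4$ they form a basis of $\mathcal E$. Moreover, $Y_5-\eta Y_1$ is a combination of $Y_1,Y_2,Y_3$ with coefficients independent of $\eta$.

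Any variation $\delta u=\theta F$ satisfies $\langle\delta\xi,n\rangle=-\delta u$, that is, $\langle\delta U,U'\rangle=-\theta$. Also $\langle(\delta U)',U'\rangle=0$, because $DU$ remains null. Hence $\delta U\equiv\theta Y_3-\theta'Y_2$ modulo $Y_1$. With $Z=Y_1\wedge Y_2$, the curvature of the connection in the directions $(D,\delta)$ is
\begin{equation}\label{curv}
DU\wedge\delta U=\rho\big(2\theta\,\nabla Z-\nabla(\theta Z)\big).
\end{equation}
For $\theta=1$ this equals $\rho\nabla Z$. Subtracting $Z\,dt$ from the connection therefore makes it flat on the solutions of \eqref{ex}. Over $\Sigma$, the Hodge star splits $\mathfrak{so}(\mathcal E)=\bigwedge^2\mathcal E$ into two copies of $\sll_2$, which are exchanged by $\mu\mapsto-\mu$. Either copy gives a family over $\Sigma$. For real $\eta\ll0$ the signature of $\mathcal E$ is $(2,2)$, so the family takes values in $\sll_2(\mathbb R)$. Since $dx\wedge du\neq0$ on solutions, a gauge transformation depending on $x$ and $u$ makes $\omega^1\wedge\omega^2\ne0$.

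By \eqref{curv}, the characteristic element is the corresponding component of $\nabla Z=Y_1\wedge Y_3$, up to a factor independent of $\eta$. Its squared length is proportional to $b(Y_1,Y_1)b(Y_3,Y_3)-b(Y_1,Y_3)^2=-\eta^2+O(\eta)$. This gauge invariant depends on $\eta$, so the parameter cannot be removed.

Give $Y_j$ the weight $j$ and $\eta$ the weight $4$. Then $\nabla$ raises weights by at most one, and $\nabla^4(Y_1\wedge Y_3)=-4\eta\,Y_1\wedge Y_3$ up to terms of lower weight. Since $\eta$ has a double pole at the point $\infty\in\Sigma$, the potential $q$ has a simple pole there, and $C^\m\neq0$. The first fact excludes an invariant line of the linear problem over $K(\Sigma)$. The second excludes a conjugate pair of invariant lines, for which $C$ would lie in $\h$. As in the proof of Lemma \ref{irr}, the $\nabla^iC$ therefore span $\g$, and so the family is genuine.

The connection is polynomial in $\eta$, so $q$ has no other constant pole. The pull-back of $P$ under $\Sigma\to\Gamma$ thus has degree one. Hence $\Gamma=\Sigma$, and \eqref{ex} falls under case (c).

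\end{document}
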